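\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\fool}{fool}
\DeclareMathOperator{\lev}{lev}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\lead}[1]{\par\smallskip\noindent\textbf{#1}}

\begin{document}

\title{Fooling-sets and rank: the second-order term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A square matrix $M$ is a \emph{fooling-set matrix} if it has no zero on its diagonal and $M_{i,j}M_{j,i}=0$ whenever $i\ne j$. Such a matrix of rank $r$ has size at most $r^2$. Friesen, Hamed, Lee, and Theis reached size $r^2-r+1$ in characteristic $p$ for the ranks $r=p^t+1$.

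We prove that in characteristic $p$ the largest size is $r^2-\Theta_p(r)$ for \emph{all} ranks $r\ge2$. Over any field the size is at most $r^2-r+1$, and for $r\ge 3$ equality forces the characteristic to be a prime divisor of $r-1$. Over $\FF_p$ we construct, for every $r$, a matrix of size $r^2-O_p(r)$. We also give circulant rational fooling-set matrices of size larger than $r^2/4$.
\end{abstract}
\maketitle

\section{Introduction}
Let $\kk$ be a field. A \emph{fooling-set matrix of size $n$} over $\kk$ is an $n\times n$ matrix $M$ with
\[
 M_{i,i}\ne0\quad\text{for all } i,\qquad\qquad M_{i,j}M_{j,i}=0\quad\text{for all } i\ne j .
\]
We write $\fool_\kk(r)$ for the largest size of a fooling-set matrix of rank $r$ over $\kk$. This number measures how far the fooling-set lower bound method can get on a matrix of rank $r$.

The entrywise product of $M$ and $M^T$ is a nonsingular diagonal matrix. This gives the inequality
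\begin{equation}\label{eq:dhs}
 \fool_\kk(r)\le r^2
\end{equation}
of Dietzfelbinger, Hromkovi\v{c}, and Schnitger~\cite{DHS}, who asked whether the exponent is optimal. After a construction of Klauck and de Wolf~\cite{KW} with exponent $\log_3 6$, Friesen, Hamed, Lee, and Theis~\cite{FHLT} (see also~\cite{FT,HL}) showed that it is. They proved $\fool_\QQ(r)\ge\binom{r+1}{2}$ for all $r$, and
\begin{equation}\label{eq:fhlt}
 \fool_{\FF_p}(r)\ge r^2-r+1\qquad\text{if $r=p^t+1$ with $t\ge1$.}
\end{equation}
Thus \eqref{eq:dhs} is asymptotically tight in characteristic $p$ along a sparse sequence of ranks. This leaves open whether the matrices in \eqref{eq:fhlt} are optimal, and what happens at the other ranks.

\lead{In this paper, we determine the order of the second term, for every rank.}
For each prime $p$ there is a constant $C_p$ such that, for every field $\kk$ of characteristic $p$ and every $r\ge1$,
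\begin{equation}\label{eq:main}
 r^2-C_p\,r\ \le\ \fool_\kk(r)\ \le\ r^2-r+1 .
\end{equation}

Firstly, the upper bound holds over all fields (Theorem~\ref{thm:upper}). Together with \eqref{eq:fhlt} it gives the exact value $\fool_\kk(r)=r^2-r+1$ for $r=p^t+1$. For $r\ge3$ we show that equality requires $p\mid r-1$, and we describe the shape of the extremal matrices. Circulant extremal matrices turn out to correspond to cyclic planar difference sets.

Secondly, the lower bound (Theorem~\ref{thm:lower}) comes from an explicit construction over $\FF_p$. It uses neither linear recurrences nor tensor powers. We start from a tournament whose rank modulo $p$ is half its size, and assemble copies of a gadget of constant dimension along a line. No dimension is wasted inside the gadget, and this is why the loss is only linear.

Thirdly, the simplest ingredient of that construction answers a question of~\cite{FHLT}: in characteristic zero, the exponent in \eqref{eq:dhs} cannot be improved even for circulant matrices (Theorem~\ref{thm:circ}).

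We do not determine the exact value of $\fool_\kk(r)$ for all $r$.

\lead{Organization of this paper.}
Section~\ref{sec:related} discusses related work and Section~\ref{sec:prelim} fixes notation. The upper bound is proved in Section~\ref{sec:upper}, the lower bound in Section~\ref{sec:lower}, and the result on circulant matrices in Section~\ref{sec:circ}. Section~\ref{sec:concl} lists open questions.

\section{Some Remarks on Related Work}\label{sec:related}

\lead{In Communication Complexity,} the case of 0/1 matrices is of special interest. Shigeta and Amano~\cite{SA} obtained 0/1 fooling-set matrices of real rank $r$ and size $r^{2-o(1)}$. They combine overlapping pieces by ordering them in opposite directions, and a similar reversal underlies Lemma~\ref{lem:basic} below. Parnas~\cite{Parnas} gives a recent survey, in which fooling sets are called isolation sets.

\lead{In Matrix Theory,} it is known from de Caen~\cite{deCaen} that a tournament matrix of size $n$ has rank at least $n-1$ over the reals, but can have rank about $n/2$ in nonzero characteristic. The examples are doubly regular tournaments. Lemma~\ref{lem:paley} is a small variation on this fact.

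\lead{In Design Theory,} $r^2-r+1$ is the number of points of a projective plane of order $r-1$. It is also the lower bound of Iosue, Mooney, Ehrenberg, and Gorshkov~\cite{IMEG} on the size of a projective toric 2-design, which is attained with Singer difference sets; see also Bodmann and Haas~\cite{BH}. The extremal matrices of Theorem~\ref{thm:upper} resemble the Gram matrices of such designs. Our analysis of the equality case is in the spirit of the diagonalization of flat bilinear forms, due to Cartan and Moore~\cite{Moore}. We use no result from these papers.

\section{Preliminaries}\label{sec:prelim}
We write $[k]=\{1,\dots,k\}$. For a statement $S$, the symbol $[S]$ is $1$ if $S$ holds and $0$ otherwise. The standard basis vectors of $\kk^H$ are $e_c$ and the coordinate functionals are $e_c^*$, for $c\in H$.

For $u\in V$ and $v\in V^*$, let $uv$ be the endomorphism $w\mapsto v(w)u$ of $V$. For $X\in\End(V)$, let $vX=v\circ X$. Then $\tr(uvX)=vXu$.

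A matrix has rank at most $r$ if and only if its entries can be written as $v_i(u_j)$ with $u_j\in V$, $v_i\in V^*$, and $\dim V=r$. The direct sum with the matrix $(1)$ increases both the size and the rank of a fooling-set matrix by one. So a lower bound on $\fool_\kk(r)$ can be proved with a matrix of rank at most $r$.

A \emph{tournament matrix} is a square 0/1 matrix $T$ with zero diagonal in which exactly one of $T(y,y')$ and $T(y',y)$ equals $1$, for all $y\ne y'$.

\begin{lemma}\label{lem:basic}
Let $\mathcal X$ be a finite set and $T$ a tournament matrix on a set $\mathcal Y$. Over every field, the matrix on $\mathcal X\times\mathcal Y$ with entries
\[
 N_{(x,y),(x',y')}=[x=x']-T(y,y')
\]
is a fooling-set matrix with ones on the diagonal.
\end{lemma}
\begin{proof}
The diagonal entries are $1-0$. If $x\ne x'$, the product of the two opposite entries is $T(y,y')T(y',y)=0$. If $x=x'$ and $y\neq y'$, it is $(1-T(y,y'))(1-T(y',y))=0$.
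\end{proof}

\section{Arbitrary Characteristic: The Upper Bound}\label{sec:upper}

\begin{theorem}\label{thm:upper}
Let $M$ be a fooling-set matrix of size $n$ and rank $r$ over a field $\kk$. Then
\[
 n\le r^2-r+1 .
\]
If equality holds and $r\ge3$, then the characteristic of $\kk$ is a prime dividing $r-1$. Moreover, once the rows of $M$ are scaled so that $M_{i,i}=1$, there are nonzero elements $z_{i,s}$ of the algebraic closure of $\kk$ with
\[
 M_{i,j}=\sum_{s=1}^r \frac{z_{j,s}}{z_{i,s}}\qquad\text{for all } i,j.
\]
\end{theorem}

Extending the field does not change the rank, so we assume that $\kk$ is algebraically closed. Scale the rows so that $M_{i,i}=1$, and write $M_{i,j}=v_i(u_j)$ with $\dim V=r$. The endomorphisms $P_i=u_iv_i$ satisfy
\begin{equation}\label{eq:orth}
 v_iP_ju_i=\tr(P_iP_j)=M_{i,j}M_{j,i}=[i=j].
\end{equation}
Hence the $n$ functionals $X\mapsto v_iXu_i$ on $\End(V)$ are linearly independent, and
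\[
 D=\{X\in\End(V): v_iXu_i=0\text{ for all }i\}
\]
has dimension $r^2-n$. Let $E$ be the space of all $X$ for which $v_iXu_i$ does not depend on $i$, and call the common value $\lambda(X)$. Then $\lambda(I)=1$, $D=\ker\lambda$, and
\begin{equation}\label{eq:dimE}
 E=D\oplus\kk I,\qquad \dim E=r^2-n+1 .
\end{equation}

\lead{We now produce many elements of $E$.}
For $u\in V$ and $v\in V^*$, put
\[
 \beta(u,v)=uv+v(u)I-\sum_{j=1}^n v_j(u)\,v(u_j)\,P_j .
\]

\begin{lemma}\label{lem:beta}
We have $\beta(u,v)\in E$ and $\beta(u_1,v_1)=I$. Moreover, for all $u,u'\in V$ and $v,v'\in V^*$,
\begin{equation}\label{eq:sym}
 \beta(u,v)u'=\beta(u',v)u,\qquad v'\beta(u,v)=v\beta(u,v').
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:orth}, $v_i\beta(u,v)u_i=v(u)$ for every $i$, and $\beta(u_1,v_1)=P_1+I-P_1$. The expression
\[
 v'\beta(u,v)u'=v'(u)v(u')+v(u)v'(u')-\sum_j v_j(u)\,v_j(u')\,v(u_j)\,v'(u_j)
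\]
is unchanged when $u$ and $u'$ are exchanged, and also when $v$ and $v'$ are exchanged. This gives \eqref{eq:sym}.
\end{proof}

In particular,
\begin{equation}\label{eq:onto}
 \beta(u,v_1)u_1=u\qquad\text{and}\qquad v_1\beta(u_1,v)=v .
\end{equation}
So $Eu_1=V$ and $v_1E=V^*$. It follows that $\dim E\ge r$, and by \eqref{eq:dimE} this is the inequality of Theorem~\ref{thm:upper}.

\lead{We turn to the case of equality,} which means $\dim E=r$.

\begin{lemma}\label{lem:algebra}
If $\dim E=r$, then $E$ is a commutative subalgebra of $\End(V)$, and $\tr(XY)=\lambda(XY)$ for all $X,Y\in D$.
\end{lemma}
\begin{proof}
By \eqref{eq:onto}, the map $X\mapsto Xu_1$ is a bijection $E\to V$ with inverse $a(u):=\beta(u,v_1)$. Likewise, $v\mapsto\beta(u_1,v)$ is a bijection $V^*\to E$.

Let $X,Y\in E$, and write $Y=\beta(u_1,v)$. For every $u$ we have $\beta(u,v)u_1=Yu$ by \eqref{eq:sym}, so $\beta(u,v)=a(Yu)$. Using \eqref{eq:sym} twice more,
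\[
 a(u')Yu=a(Yu)u'=\beta(u,v)u'=\beta(u',v)u=a(Yu')u .
\]
For $u'=Xu_1$ this says $XY=a(YXu_1)$. Hence $XY\in E$ and $XYu_1=YXu_1$. In the same way $YX\in E$, and therefore $XY=YX$.

Now let $X,Y\in D$ and $u=Xu_1$. Then $v_1(u)=0$, so $X=\beta(u,v_1)$ differs from $uv_1$ by a linear combination of the $P_j$. Since $\tr(P_jY)=0$ for all $j$, we get $\tr(XY)=v_1Yu=\lambda(YX)=\lambda(XY)$.
\end{proof}

\begin{lemma}\label{lem:trace}
If $\dim E=r\ge3$, then $\tr X=\lambda(X)$ for all $X\in E$.
\end{lemma}
\begin{proof}
The symmetric bilinear form $\lambda(XY)=(v_1X)(Yu_1)$ on $E$ is nondegenerate, because $Eu_1=V$, $v_1E=V^*$, and $\dim E=r$. For this form $D=(\kk I)^\perp$, so $D^\perp=\kk I$. Choose $Z\in E$ with $\tr X-\lambda(X)=\lambda(ZX)$ for all $X\in E$. By Lemma~\ref{lem:algebra}, $\lambda(ZXY)=0$ for $X,Y\in D$. Thus $ZD\subseteq\kk I$.

If $ZD\ne0$, then $Z$ is invertible and $\dim ZD=r-1\ge2$, a contradiction. So $ZD=0$. This implies $Z\in D^\perp=\kk I$, and since $D\neq 0$ we conclude that $Z=0$.
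\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The inequality was shown above. Suppose that equality holds and $r\ge3$. Lemma~\ref{lem:trace} with $X=I$ gives $r=1$ in $\kk$, which is the claim on the characteristic.

If $X\in E$ is nilpotent, then $\lambda(XY)=\tr(XY)=0$ for all $Y\in E$, and so $X=0$. Hence every element of $E$ has a squarefree minimal polynomial, and the commutative algebra $E$ can be diagonalized. As $\dim E=r$, in a suitable basis $E$ consists of all diagonal matrices. For these coordinates,
\[
 v_i(e_s)\,e_s^*(u_i)=\lambda(e_se_s^*)=\tr(e_se_s^*)=1 .
\]
Take $z_{i,s}=e_s^*(u_i)$.
\end{proof}

For circulant matrices we can say more. A \emph{planar difference set} in $\ZZ_n$ is a subset $S$ such that each nonzero element of $\ZZ_n$ equals $s-s'$ for exactly one pair $(s,s')\in S\times S$. Its \emph{order} is $|S|-1$.

\begin{corollary}\label{cor:diffset}
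Let $\kk$ be algebraically closed of characteristic $p>0$, let $r\ge3$, and let $n=r^2-r+1$. A circulant fooling-set matrix of size $n$ and rank $r$ over $\kk$ exists if and only if $p\mid r-1$ and $\ZZ_n$ contains a planar difference set.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:upper} we may assume $p\mid r-1$. Then $n=1$ in $\kk$, so $\kk$ contains a primitive $n$th root of unity $\omega$. A circulant matrix has entries $f(i-j)$ with $f(k)=\sum_{s\in S}c_s\omega^{sk}$, where $S\subseteq\ZZ_n$ and all $c_s\ne0$. Its rank is $|S|$, and
\[
 f(k)f(-k)=\sum_{g\in\ZZ_n}\Bigl(\sum_{s-s'=g}c_sc_{s'}\Bigr)\omega^{gk}.
\]
For a fooling-set matrix the left side is $f(0)^2[k=0]$, so every inner sum equals $f(0)^2\ne0$. Hence every $g$ is a difference of two elements of $S$. If $|S|=r$, there are only $n-1$ pairs with $s\ne s'$, so $S$ is a planar difference set.

Conversely, a planar difference set $S\subseteq \ZZ_n$ has $r$ elements. With all $c_s=1$ we obtain $f(k)f(-k)=r-1+n[k=0]=[k=0]$.
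\end{proof}

\section{Characteristic $p>0$: Fooling-Set Matrices from Tournaments}\label{sec:lower}
Throughout this section, $p$ is a prime, all vector spaces are over $\FF_p$, and $\ell$ is a prime with $\ell\equiv-1\pmod{4p}$. Such an $\ell$ exists by Dirichlet's theorem.

\begin{theorem}\label{thm:lower}
Let $C_p=30p^2(\ell+1)$. For every $r\ge1$ there is a fooling-set matrix over $\FF_p$ of rank $r$ and size at least $r^2-C_pr$.
\end{theorem}

Here is the idea. If $|\mathcal X|=d$ and $T$ has size $2d$ and rank $d$, the matrix of Lemma~\ref{lem:basic} has size $2d^2$ and rank at most $2d$. We gain a further factor of two by using one space of dimension about $r$ for both summands. It carries about $r$ indices $x$ and $2r$ indices $y$, arranged in levels, and we keep the pairs in which $y$ lies on a lower level than $x$. Sharing the space creates cross terms, and the main work is to control them.

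\lead{We begin with tournaments of small rank.}
A \emph{tournament system} on a space $U$ consists of a functional $\varphi\in U^*$, vectors $b_y\in U$, and functionals $b_y^*\in U^*$, where $y$ ranges over a set of size $2\dim U$. We require that $\bigl(b_y^*(b_{y'})\bigr)_{y,y'}$ is a tournament matrix and that $\varphi(b_y)=1$ for all $y$.

\begin{lemma}\label{lem:paley}
There is a tournament system on a space of dimension $(\ell+1)/2$.
\end{lemma}
\begin{proof}
In the Paley tournament on $\FF_\ell$, every vertex has $(\ell-1)/2$ out-neighbors, and any two distinct vertices have $(\ell-3)/4$ common out-neighbors. Add a vertex which is an out-neighbor of all others. The resulting tournament matrix $T$ has size $\ell+1$, and one of its rows is zero. Each other row has $(\ell+1)/2$ ones, and any two of them share $(\ell+1)/4$ ones.

All three numbers are divisible by $p$. So the rows of $T$ and the all-ones row span a self-orthogonal subspace of $\FF_p^{\ell+1}$, which has dimension at most $(\ell+1)/2$. Factor the matrix formed by these rows through a space of dimension $(\ell+1)/2$. Its columns give the $b_y$, and its rows give the $b_y^*$ and $\varphi$.
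\end{proof}

Given a tournament system on $U$ and a tournament matrix $R$ on a set $H$, let $U[R]=\FF_p^H\otimes U$. For $w=\sum_c e_c\otimes w_c$, we call $w_c$ the $c$-\emph{component} of $w$. Define
\begin{equation}\label{eq:subst}
 b_{c,y}=e_c\otimes b_y,\qquad
 b^*_{c,y}(w)=b_y^*(w_c)+\sum_{c'\in H}R(c,c')\,\varphi(w_{c'}),\qquad
 \varphi(w)=\sum_{c\in H}\varphi(w_c).
\end{equation}
Then $b^*_{c,y}(b_{c',y'})=[c=c']\,b_y^*(b_{y'})+R(c,c')$, so this is a tournament system on $U[R]$.

A \emph{gadget} is a tournament system on a space $Q$, together with a basis $(f_\xi)$ of $Q$, its dual basis $(h_\xi)$, and a map $\Gamma\in\End(Q)$, such that for all $\xi$ and $y$:
\begin{itemize}
\item[(G0)] $\varphi(f_\xi)=1$ and $\varphi\Gamma=0$;
\item[(G1)] if $h_\xi(b_y)\ne0$, then $b_y^*(f_\xi-\Gamma f_\xi)=1$;
\item[(G2)] if $h_\xi(\Gamma b_y)\ne0$, then $b_y^*(\Gamma f_\xi)=0$.
\end{itemize}

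\begin{lemma}\label{lem:key}
There is a gadget of dimension $m:=15p(\ell+1)/2$.
\end{lemma}

We prove this key lemma at the end of the section.

\lead{We now describe the matrices.}
Fix a gadget $Q$ of dimension $m$ and an integer $k\ge2$. Order $[k]\times[p]$ lexicographically, and let $R(c,c')=[c'<c]$. Put
\[
 V=Q[R]\oplus Q,\qquad \dim V=(kp+1)m .
\]
Let $\mathcal Y$ be the index set of the tournament system on $Q[R]$. Denote its vectors and functionals by $t_y$ and $t_y^*$, taken to be zero on the second summand of $V$, and let $T(y,y')=t_y^*(t_{y'})$. An element of $\mathcal Y$ is a triple $y=(j,s,y_0)$ with $(j,s)\in[k]\times[p]$ and $y_0$ an index of the gadget's tournament system. Its \emph{level} is $\lev y=j$.

Let $\mathcal X$ be the set of triples $x=(i,s,\xi)$ with $(i,s)\in[k]\times[p]$ and $\xi$ an index of the gadget's basis, and put $\lev x=i$. With $\tau_j=\sum_{s}e_{j,s}$ and $\tau_j^*=\sum_se^*_{j,s}$, define
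\begin{align*}
 \hat f_x&=\Bigl(e_{i,s}\otimes f_\xi-\sum_{j\ge i}\tau_j\otimes\Gamma f_\xi,\ \ \Gamma f_\xi\Bigr)\in V,\\
 \hat h_x&=\Bigl(e^*_{i,s}\otimes h_\xi-\sum_{j>i}\tau_j^*\otimes h_\xi\Gamma,\ \ h_\xi\Bigr)\in V^*.
\end{align*}
The rows and columns of our matrix $M$ are indexed by the pairs $(x,y)\in\mathcal X\times\mathcal Y$ with $\lev y<\lev x$, and
\begin{equation}\label{eq:M}
 M_{(x,y),(x',y')}=(\hat h_x+t_y^*)(\hat f_{x'}-t_{y'}).
\end{equation}

\begin{lemma}\label{lem:hat}
For all $x,x'\in\mathcal X$ and $y\in\mathcal Y$:
\begin{itemize}
\item[(a)] $\hat h_x(\hat f_{x'})=[x=x']$;
\item[(b)] if $\lev y<\lev x$, then $\hat h_x(t_y)=t_y^*(\hat f_x)=0$;
\item[(c)] if $\hat h_x(t_y)\ne0$, then $t_y^*(\hat f_x)=1$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $x=(i,s,\xi)$ and $x'=(i',s',\xi')$, and put $\gamma=h_\xi(\Gamma f_{\xi'})$. Since $\tau_j^*(\tau_j)=p=0$, the two sums over $j$ pair to zero. Hence
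\[
 \hat h_x(\hat f_{x'})=[x=x']-[i\ge i']\gamma-[i'>i]\gamma+\gamma=[x=x'],
\]
which is (a).

Now let $y=(j,s'',y_0)$, and let $w$ be the $(j,s'')$-component of $\hat f_x$. By (G0) and \eqref{eq:subst},
\[
 t_y^*(\hat f_x)=b_{y_0}^*(w)+[(i,s)<(j,s'')].
\]
If $j<i$, then $w=0$ and $\hat h_x(t_y)=0$, and (b) follows.

If $j=i$, then $\hat h_x(t_y)=[s''=s]\,h_\xi(b_{y_0})$. When this is nonzero, $s''=s$ and $w=f_\xi-\Gamma f_\xi$, so $t_y^*(\hat f_x)=1$ by (G1).

If $j>i$, then $\hat h_x(t_y)=-h_\xi(\Gamma b_{y_0})$ and $t_y^*(\hat f_x)=1-b_{y_0}^*(\Gamma f_\xi)$. So (c) follows from (G2).
\end{proof}

\begin{lemma}\label{lem:fool}
The matrix $M$ in \eqref{eq:M} is a fooling-set matrix.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:hat}(a),
\[
 M_{(x,y),(x',y')}=[x=x']-T(y,y')-\hat h_x(t_{y'})+t_y^*(\hat f_{x'}).
\]
Consider two indices $(x,y)$ and $(x',y')$, possibly equal. Suppose first that $\lev y<\lev x'$ and $\lev y'<\lev x$, as is the case on the diagonal. By Lemma~\ref{lem:hat}(b), the two opposite entries are then the same as in Lemma~\ref{lem:basic}, and we are done.

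Otherwise we may assume by symmetry that $\lev y'\ge\lev x$. Then
\[
 \lev y<\lev x\le\lev y'<\lev x' .
\]
So $x\ne x'$, $T(y,y')=0$, and $T(y',y)=1$. Applying Lemma~\ref{lem:hat}(b) to $x'$ and $y$ gives
\[
 M_{(x,y),(x',y')}=-\hat h_x(t_{y'}),\qquad M_{(x',y'),(x,y)}=t_{y'}^*(\hat f_x)-1 .
\]
One of these is zero by Lemma~\ref{lem:hat}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $\mu=pm$, so that $C_p=4\mu$. If $r\le4\mu$, the identity matrix will do. Otherwise let $k=\lfloor(r-m)/\mu\rfloor\ge2$. The matrix $M$ has rank at most $\dim V=k\mu+m\le r$. Each level contains $\mu$ elements of $\mathcal X$ and $2\mu$ elements of $\mathcal Y$. Since $m\le\mu/2$, the size of $M$ is
\[
 \binom k2\cdot2\mu^2=k\mu\cdot(k-1)\mu\ \ge\ \Bigl(r-\frac{3\mu}2\Bigr)\Bigl(r-\frac{5\mu}2\Bigr)\ \ge\ r^2-4\mu r .
\]
If the rank is smaller than $r$, take the direct sum with an identity matrix.
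\end{proof}

Theorems \ref{thm:upper} and~\ref{thm:lower} together prove \eqref{eq:main}.

\lead{It remains to construct the gadget.}
We need two more lemmas. The first prepares condition (G1).

\begin{lemma}\label{lem:three}
There are a tournament system on a space $U$ of dimension $3(\ell+1)/2$, dual bases $(g_\eta)$ and $(g_\eta^*)$, and a map $C\in\End(U)$ such that $\varphi(g_\eta)=1$ for all $\eta$, $\varphi C=\varphi$, and
\[
 g_\eta^*(b_y)\ne0\quad\Longrightarrow\quad b_y^*(Cg_\eta)=1 .
\]
\end{lemma}
\begin{proof}
Let $U_0$ be the space of Lemma~\ref{lem:paley}. As $\varphi\neq0$, it has a basis $(w_\nu)$ with $\varphi(w_\nu)=1$ for all $\nu$. Let $R_3(a,a')=[a'=a-1]$ be the cyclic tournament on $\ZZ_3$. Put
\[
 U=U_0[R_3],\qquad g_{a,\nu}=e_a\otimes w_\nu,\qquad C(e_a\otimes w)=e_{a-1}\otimes w .
\]
The first two properties are clear. If $g^*_{a,\nu}(b_{a',y})\ne0$, then $a'=a$, and \eqref{eq:subst} gives
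\[
 b^*_{a,y}(e_{a-1}\otimes w_\nu)=R_3(a,a-1)=1 .\qedhere
\]
\end{proof}

The second lemma prepares (G2). Let $H=\ZZ_5\times[p]$, and call $\{l\}\times[p]$ the \emph{layer} $l$. Put $\sigma_l=\sum_se_{l,s}$ and $\sigma_l^*=\sum_se^*_{l,s}$. For $(l,s)\in H$ define
\[
 \alpha_{l,s}=e_{l,s}-\sigma_{l-1},\qquad
 \alpha^*_{l,s}=e^*_{l,s}+\sigma^*_{l+1},\qquad
 z_{l,s}=e_{l,s}-[s=1]\,e_{l+2,1}.
\]

\begin{lemma}\label{lem:five}
The families $(\alpha_c)$ and $(\alpha_c^*)$ are dual bases of $\FF_p^H$. Let $G$ be the linear map with $G\alpha_c=z_c$ for all $c$. If the $c'$-coordinate of $z_c$ is nonzero, then $\alpha_c^*(Ge_{c'})=0$.
\end{lemma}
\begin{proof}
Since $\sigma_l^*(\sigma_l)=p=0$,
\[
 \alpha^*_{l,s}(\alpha_{l',s'})=[(l,s)=(l',s')]-[l=l'-1]+[l+1=l']=[(l,s)=(l',s')].
\]
We have $\sum_s\alpha_{l,s}=\sigma_l$, so $G\sigma_l=\sum_sz_{l,s}=\sigma_l-e_{l+2,1}$. From $e_{l,s}=\alpha_{l,s}+\sigma_{l-1}$ we get
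\[
 Ge_{l,s}=e_{l,s}-[s=1]\,e_{l+2,1}+\sigma_{l-1}-e_{l+1,1}.
\]
Let $c=(l,s)$, and note that $\alpha_c^*$ vanishes on all layers other than $l$ and $l+1$. For $c'=c$ we obtain $\alpha_c^*(Ge_c)=1-1=0$. The only other possibility is $s=1$ and $c'=(l+2,1)$. In that case
\[
 \alpha_c^*(Ge_{c'})=\alpha^*_c\bigl(e_{l+2,1}-e_{l+4,1}+\sigma_{l+1}-e_{l+3,1}\bigr)=p=0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Define a tournament matrix $R_H$ on $H$ by letting $R_H((l,s),(l',s'))=1$ if and only if $l-l'\in\{1,2\}$, or $l=l'$ and $s>s'$. With the notation of Lemmas \ref{lem:three} and~\ref{lem:five}, put
\[
 Q=U[R_H],\qquad f_{c,\eta}=\alpha_c\otimes g_\eta,\qquad h_{c,\eta}=\alpha_c^*\otimes g_\eta^*,\qquad \Gamma=G\otimes(I-C).
\]
Then $\dim Q=5p\cdot3(\ell+1)/2=m$, and the $f_{c,\eta}$ and $h_{c,\eta}$ are dual bases. Fix $c=(l,s)$ and $\eta$, and write $f=f_{c,\eta}$ and $h=h_{c,\eta}$. Let $(c',y)$ be an index of the tournament system on $Q$.

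\smallskip\noindent\emph{Proof of} (G0).
The coordinates of $\alpha_c$ sum to $1-p=1$, so $\varphi(f)=1$. Since $\varphi(I-C)=0$, every component of every vector in the image of $\Gamma$ lies in $\ker\varphi$. In particular $\varphi\Gamma=0$.

\smallskip\noindent\emph{Proof of} (G1).
Suppose that $h(b_{c',y})=\alpha_c^*(e_{c'})\,g_\eta^*(b_y)\ne0$. Then $b_y^*(Cg_\eta)=1$ by Lemma~\ref{lem:three}, and either $c'=c$ or $c'$ lies in layer $l+1$. We have
\[
 f-\Gamma f=(\alpha_c-z_c)\otimes g_\eta+z_c\otimes Cg_\eta .
\]
On the layers $l$ and $l+1$, both $\alpha_c$ and $z_c$ agree with $e_c$. So the $c'$-component of $f-\Gamma f$ is $[c'=c]\,Cg_\eta$. Moreover, for every $c''\in H$, the value of $\varphi$ on the $c''$-component is the $c''$-coordinate of $\alpha_c$. Thus \eqref{eq:subst} gives
\[
 b^*_{c',y}(f-\Gamma f)=[c'=c]+R_H(c',c)-\sum_{s''=1}^pR_H\bigl(c',(l-1,s'')\bigr).
\]
Since $c'$ is not in layer $l-1$, the last sum has $p$ equal terms and vanishes. If $c'=c$, what remains is $1+0$. If $c'$ lies in layer $l+1$, it is $0+1$.

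\smallskip\noindent\emph{Proof of} (G2).
Suppose that $h(\Gamma b_{c',y})\ne0$. Then $\alpha_c^*(Ge_{c'})\neq0$, so by Lemma~\ref{lem:five} the $c'$-coordinate of $z_c$ is zero. Hence the $c'$-component of $\Gamma f=z_c\otimes(I-C)g_\eta$ is zero. All components of $\Gamma f$ lie in $\ker\varphi$, so $b^*_{c',y}(\Gamma f)=0$ by \eqref{eq:subst}.
\end{proof}

\section{Characteristic Zero: Circulant Fooling-Set Matrices}\label{sec:circ}
The following result answers the second question in the conclusion of~\cite{FHLT}; see also the last question of~\cite{HL}.

\begin{theorem}\label{thm:circ}
For every odd $b\ge3$ there is a circulant fooling-set matrix over $\QQ$, with entries in $\{0,\pm1\}$, of size $n=b(b+1)$ and rank $r\le2b$. In particular, $n>r^2/4$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:basic} with $\mathcal X=\ZZ_{b+1}$, $\mathcal Y=\ZZ_b$, and
\[
 T(y,y')=\bigl[\,y-y'\in\{1,\dots,(b-1)/2\}\,\bigr].
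\]
Each entry of $N$ depends only on the difference of its two indices in the group $\ZZ_{b+1}\times\ZZ_b$. This group is cyclic, so $N$ is circulant when the indices are listed as the multiples of a generator. Every column of $N$ is the sum of a function of $x$ and a function of $y$. Such sums form a space of dimension $(b+1)+b-1=2b$.
\end{proof}

\section{Conclusion}\label{sec:concl}
Let $\kk$ have characteristic $p>0$. The exact value of $\fool_\kk(r)$ is now known for $r=p^t+1$, and the defect $r^2-\fool_\kk(r)$ is known up to a constant factor for all $r\ge2$. We have not been able to decide exactly for which ranks the upper bound is attained.

\begin{question}
Can $\fool_\kk(r)=r^2-r+1$ hold when $r\ge3$ and $r-1$ is not a power of $p$?
\end{question}

By Theorem~\ref{thm:upper}, the first candidate is a matrix of size $43$ and rank $7$ in characteristic $2$ or~$3$. By Corollary~\ref{cor:diffset}, a negative answer for all fields would prove the prime power conjecture for cyclic planar difference sets, which states that their order is always a prime power (see~\cite{Gordon}).

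By \eqref{eq:fhlt} and \eqref{eq:main}, the ratio $(r^2-\fool_\kk(r))/r$ is bounded and has limit inferior $1$ as $r\to\infty$. We made no attempt to optimize $C_p$.

\begin{question}
What is the limit superior of $(r^2-\fool_\kk(r))/r$?
\end{question}

\end{document}
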